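\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\AC{\mathcal A}\def\BC{\mathcal B}\def\FC{\mathcal F}\def\LC{\mathcal L}
\def\MC{\mathcal M}\def\NC{\mathcal N}\def\OC{\mathcal O}\def\PC{\mathcal P}
\def\PB{\mathbf P}\def\SB{\mathbf S}
\def\ZM{\mathbb Z}\def\NM{\mathbb N}\def\RM{\mathbb R}\def\CM{\mathbb C}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\D{\Delta}
\def\e{\varepsilon}\def\wt{\widetilde}\def\ov{\overline}
\def\ext{\mathrm{ext}}\def\Lo{\otimes^{L}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\grdim}{grdim}

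\begin{document}

\title{Koszulity and derived equivalences for oriented matroid category $\OC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalenko and Mautner attach a finite-dimensional algebra to a generic oriented
matroid program and a parameter space, and show that it is quasi-hereditary and
Koszul when the program is Euclidean. We prove that the algebra is Koszul for
every generic program, and that it is quasi-hereditary only in the Euclidean case.

We also settle their two questions on derived Morita equivalence. The derived
category depends only on the oriented matroid and the parameter space. It does
depend on the orientation, already for two realizable orientations of a matroid
of rank three.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BLPW}, Braden--Licata--Proudfoot--Webster used a generic linear program
to define an algebra that behaves like a block of Bernstein--Gelfand--Gelfand
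category $\OC$. It is quasi-hereditary and Koszul, and its derived category is
unchanged when one translates the hyperplanes or changes the objective function.
Kowalenko--Mautner \cite{KM} extended the definition to oriented matroid
programs. Their proofs of these properties need a partial order on the simple
modules, which is available only for Euclidean programs.

In this paper we determine which of the properties survive without such an order.
We begin by recalling what was known.

\subsection{Category $\OC$ for oriented matroid programs}

Fix a field $k$ and an oriented matroid $\MC$ of rank $d$ on
$E=\{1,\dots,n\}$, with underlying matroid $M$. A \emph{parameter space} for $M$
is a subspace $U\subset k^E$ that projects isomorphically to $k^b$ for each basis
$b$ of $M$. Let $\PB=(\wt\MC,g,f)$ be a generic oriented matroid program
\emph{over} $\MC$, meaning that $\wt\MC/g\backslash f=\MC$, and let
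$\PB^\vee=(\wt\MC^\vee,f,g)$ be its dual. The graded algebra $A(\PB,U)$ is
recalled in Section~\ref{sec-A}.

\begin{thm}[Kowalenko--Mautner {\cite[Theorems 1.10, 1.11, 1.16]{KM}}]
\label{thm-KM}\leavevmode
\begin{enumerate}
\item $A(\PB,U)$ and $A(\PB^\vee,U^\perp)$ are quadratic dual algebras.
\item If $\PB$ is Euclidean, then $A(\PB,U)$ is quasi-hereditary and Koszul.
\item Let $\PB_1,\PB_2$ be generic programs over $\MC$. If $\PB_1$, $\PB_2$ and a
program combining the objective of $\PB_1$ with the affine space of $\PB_2$ are
all Euclidean, then $A(\PB_1,U)$ and $A(\PB_2,U)$ have equivalent bounded derived
categories of graded modules.
\end{enumerate}
\end{thm}

They also exhibit one non-Euclidean program whose algebra has a projective module
with no standard filtration, and they leave open whether the algebra is Koszul in
general \cite[Section 1.3]{KM}. Recently Eberhardt--Mautner
\cite[Theorem 6.5]{EM} proved, with no Euclidean hypothesis, a Koszul duality
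between two related algebras. Those algebras are defined on all feasible topes and
involve no objective function, and the question for $A(\PB,U)$ is listed as open
in \cite[Section 1.4]{EM}.

\subsection{Main results}

Our first theorem answers this question, and shows that the Euclidean condition is
exactly what quasi-heredity requires.

\begin{thm}\label{thm-main}
Let $\PB$ be any generic program over $\MC$ and $U$ any parameter space.
\begin{enumerate}
\item The algebra $A(\PB,U)$ is Koszul, with Koszul dual $A(\PB^\vee,U^\perp)$.
Its global dimension is at most $2d$, and its standard modules have linear
projective resolutions.
\item The algebra $A(\PB,U)$ is quasi-hereditary if and only if $\PB$ is
Euclidean.
\end{enumerate}
\end{thm}

\begin{remark}
Gu--Knauer \cite{GK} have constructed an oriented matroid with no simplicial tope.
By \cite[Proposition 2.27]{KM}, no generic program over it is Euclidean, so
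Theorem~\ref{thm-KM}(2) applies to none of its algebras.
\end{remark}

\subsection{Derived Morita equivalence}

Kowalenko--Mautner ask whether the derived Morita equivalence class of $A(\PB,U)$
depends only on $(\MC,U)$ \cite[Question 1.15]{KM}, or even only on $(M,U)$
\cite[Question 1.14]{KM}. The first answer is yes and the second is no. All
equivalences below are $k$-linear and triangulated.

\begin{thm}\label{thm-derived}
For any two generic programs $\PB_1,\PB_2$ over $\MC$, the algebras $A(\PB_1,U)$
and $A(\PB_2,U)$ have equivalent bounded derived categories of finitely generated
modules, both graded and ungraded.
\end{thm}

\begin{thm}\label{thm-counter}
There is a matroid $M$ of rank $3$ on $16$ elements with two realizable
orientations $\MC_+,\MC_-$ having the following property. For every field $k$,
every parameter space $U$ for $M$ and all generic programs $\PB_\pm$ over
$\MC_\pm$, the algebras $A(\PB_+,U)$ and $A(\PB_-,U)$ are not derived Morita
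equivalent, even as ungraded algebras.
\end{thm}

The example is obtained by doubling three lines in a version of the $13$-line
Zariski pair of Guerville-Ball\'e--Viu-Sos \cite{GV}. They distinguish the two
arrangements topologically by a parity, the chamber weight. We show that this
parity can be recovered from the derived category. We do not classify the matroids
for which the orientation is irrelevant.

\subsection{Outline of paper}
In Section~\ref{sec-comb} we prove a vanishing statement that will take the place
of the partial order. In Section~\ref{sec-A} we apply it to $\PB^\vee$ in order to
compare $A$ with the algebra of the cube. In Section~\ref{sec-mod} we apply it to
$\PB$ and prove Theorem~\ref{thm-main}. Theorem~\ref{thm-derived} is proved in
Section~\ref{sec-derived} and Theorem~\ref{thm-counter} in
Section~\ref{sec-orient}.

\section{Combinatorial setup}\label{sec-comb}

We assume familiarity with covectors, for which we refer to \cite{OM}.

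\subsection{Feasible and bounded sign vectors}

We write $z(Y)$ for the zero set of $Y\in\{0,+,-\}^E$, $Y\circ Y'$ for
composition, and $Y\le Y'$ if $Y\circ Y'=Y'$. A \emph{sign vector} is an element
of $\{+,-\}^E$. For sign vectors $\a,\b$, let $S(\a,\b)$ be the set on which they
differ and let $d_{\a\b}=|S(\a,\b)|$. For $m\in\ZM^E$, let $\a^m$ be obtained from
$\a$ by changing the signs at those $i$ with $m_i$ odd. Subsets and elements of
$E$ are identified with their indicator vectors.

A program $\PB=(\wt\MC,g,f)$ over $\MC$, in which $g$ is not a loop and $f$ is not
a coloop, is \emph{generic} if every cocircuit of $\NC=\wt\MC\backslash f$ that is
nonzero at $g$ has exactly $d$ zeros, and every circuit of $\wt\MC/g$ that is
nonzero at $f$ has exactly $n-d$ zeros. All our programs are generic.

Let $\AC$ (resp.\ $\LC$) consist of the restrictions to $E$ of the covectors of
$\NC$ with value $+$ (resp.\ $0$) at $g$. Thus $\LC$ is the set of covectors of
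$\MC$. The sign vectors in $\AC$ are \emph{feasible} and form the set $\FC$. Note
that
\begin{equation}\label{eq-comp}
Z\circ\d\in\FC\qquad\text{for all }Z\in\AC\cup\LC\text{ and }\d\in\FC .
\end{equation}
We call $Z\in\LC$ \emph{increasing} if it extends to a covector of $\wt\MC/g$ with
value $+$ at $f$. A sign vector $\a$ is \emph{bounded} if there is no increasing
$Z\le\a$. Let $\BC$ be the set of bounded sign vectors and put $\PC=\FC\cap\BC$.
Passing to $\PB^\vee$ exchanges $\FC$ and $\BC$ \cite[Proposition 2.16]{KM}.

By genericity, $z(Y)$ is independent in $M$ for $Y\in\AC$, so all sign vectors
above $Y$ are feasible. Conversely, if all sign vectors above $Y$ are feasible,
then repeated covector elimination shows that $Y\in\AC$. Hence for $\a\in\FC$ we
have a simplicial complex
\[
\D_\a:=\{z(Y)\mid Y\in\AC,\ Y\le\a\}
=\{I\subset E\mid \a^J\in\FC\text{ for all }J\subset I\}.
\]
For $\a\in\BC$, let $\D^\vee_\a$ be the corresponding complex for $\PB^\vee$. We
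use the following facts from \cite{KM}.

\begin{enumerate}
\item[(F1)] The complex $\D_\a$ is a $(d-1)$-ball or sphere whose facets are
bases. So its face ring $k[\D_\a]$ is Cohen--Macaulay, and a basis of $U$ is a
linear system of parameters for it. The same holds for $\D_\a^\vee$, with $n-d$
and $U^\perp\subset(k^E)^*$ in place of $d$ and $U$
\cite[Lemma 5.4 and proof of Lemma 5.7]{KM}.
\item[(F2)] Taking optimal vertices gives a bijection $\mu$ from the bases of $M$
to $\PC$, with $b\in\D_{\mu(b)}$ and $E\backslash b\in\D^\vee_{\mu(b)}$
\cite[Corollary 2.15, Proposition 2.17]{KM}. In particular, every sign vector that
agrees with $\mu(b)$ on $b$ is bounded.
\item[(F3)] For $\b\in\PC$, write $\b\preceq\mu(b)$ if $\b$ and $\mu(b)$ agree on
$b$. Then $\PB$ is Euclidean if and only if the transitive closure of $\preceq$ is
a partial order \cite[Lemma 2.25]{KM}.
\end{enumerate}

\subsection{A topological lemma}

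Let $X\subset[-1,1]^E$ be the union of the faces of the cube all of whose vertices
lie in $\FC$. The centers of its cells are the elements of $\AC$. For $R\subset E$
and $\sigma\in\{0,+,-\}^R$, let $X(\sigma)$ be the set of points of $X$ whose
coordinates in $R$ equal $\sigma$, where $\pm$ is read as $\pm1$. It is nonempty
exactly when some element of $\AC$ restricts to $\sigma$. The next lemma is
familiar from the theory of lopsided sets \cite{Law,BCK}.

\begin{lem}\label{lem-contr}
Each $X(\sigma)$ is empty or contractible.
\end{lem}

\begin{proof}
We use descending induction on $|R|$, the case $R=E$ being clear. Choose
$i\notin R$ and let $\sigma_+,\sigma_0,\sigma_-$ be the extensions of $\sigma$ to
$R\cup\{i\}$. Then $X(\sigma)$ is obtained from $X(\sigma_+)\sqcup X(\sigma_-)$ by
attaching the cylinder $X(\sigma_0)\times[-1,1]$ along its two ends. If
$X(\sigma_0)$ is nonempty, all three spaces are contractible, and so is
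$X(\sigma)$. If it is empty, then by elimination one of $X(\sigma_\pm)$ is empty
and $X(\sigma)$ equals the other.
\end{proof}

\begin{lem}\label{lem-pair}
Let $\g$ be a sign vector and let $R_0,R\subset E$ be disjoint, with
$X_0=X(\g|_{R_0})$ nonempty. Put $X'=\bigcup_{i\in R}X(\g|_{R_0\cup\{i\}})$.
Suppose that some $Z\in\AC\cup\LC$ satisfies $Z|_{R_0\cup R}\le\g|_{R_0\cup R}$
and $Z|_R\ne0$. Then $H_*(X_0,X')=0$.
\end{lem}

\begin{proof}
Choose $j\in R$ with $Z(j)\neq0$. If $\d\in\FC$ agrees with $\g$ on $R_0\cup I$
for some $I\subset R$, then $Z\circ\d\in\FC$ agrees with $\g$ on
$R_0\cup I\cup\{j\}$. So the nerve of the given cover of $X'$ is a nonempty cone
with apex $j$. By Lemma~\ref{lem-contr} and the nerve theorem, both $X'$ and $X_0$
are contractible.
\end{proof}

For $\a\in\FC$ and any sign vector $\g$, let
$\D(\a,\g)=\{I\in\D_\a\mid I\subset S(\a,\g)\}$. The complex
$\D(\a,\a)=\{\varnothing\}$ has reduced homology $k$ in degree $-1$.

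\begin{cor}\label{cor-key}
Let $\a\in\FC$. If some $Z\in\AC\cup\LC$ satisfies $Z\le\g$ and $Z\not\le\a$, then
$\D(\a,\g)$ has zero reduced homology. This is the case if
\begin{enumerate}
\item $\g\in\FC$ and $\g\ne\a$, or
\item $\a\in\PC$ and $\g\notin\BC$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem-pair} with $R=S(\a,\g)$ and $R_0=E\backslash R$. The cells of
$X_0$ outside $X'$ are those containing the vertex $\a$, so the relative chain
complex is a shift of the augmented chain complex of $\D(\a,\g)$. In case (1) take
$Z=\g$. In case (2) take an increasing $Z\le\g$.
\end{proof}

\section{The algebra $A$}\label{sec-A}

\subsection{The definition of $A$}

Let $D$ be the algebra generated by orthogonal idempotents $e_\a$, for
$\a\in\{+,-\}^E$, with sum $1$, and commuting elements $x_1,\dots,x_n$ of degree
one, subject to $e_\a x_i=x_ie_{\a^i}$. This is the cube algebra $D_E$ of
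\cite[Section 3.3]{KM}. It has basis $\{e_\a x^m\mid m\in\NM^E\}$ and an
anti-involution fixing the generators. We identify the central elements
$u_i=x_i^2$ with the standard basis of $(k^E)^*$. For a set $\mathcal X$ of sign
vectors, let $e_{\mathcal X}=\sum_{\a\in\mathcal X}e_\a$. Put
\[
\ov D=D/(U^\perp),\qquad \wt A_\ext=D/(e_\d\mid\d\notin\BC),\qquad
A_\ext=\wt A_\ext/(U^\perp).
\]
The space $e_\b De_\g$ is free over $k[u]$ on the generator $x^{S(\b,\g)}e_\g$, so
$e_\b\ov De_\g$ is free of rank one over $\Sym U^*$.

A monomial $x^me_\g$ vanishes in $\wt A_\ext$ exactly when $\g^J\notin\BC$ for
some $J\subset\supp m$. Thus for $\g\in\BC$,
\begin{equation}\label{eq-SR}
\wt A_\ext e_\g\cong k[\D_\g^\vee],
\end{equation}
the face ring in the variables $x_i$. This ring is Cohen--Macaulay, and it is
finite over the copy of itself generated by the $u_i$. By (F1) it is therefore
free of finite rank over $\Sym U^\perp$.

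The algebra of Kowalenko--Mautner is
\[
A=A(\PB,U)=e_\PC A_\ext e_\PC .
\]
Indeed, by \eqref{eq-SR} this is the description of $A$ by face rings in
\cite[Theorem 5.12]{KM}; see also \cite[Lemma 3.9]{KM}. It is generated by the
$e_\a$ and the \emph{arrows} $e_\a x_i$ with $\a,\a^i\in\PC$
\cite[Lemma 4.1]{KM}. For $\a=\mu(b)\in\PC$ we have the projective right module
$P_\a=e_\a A$, its simple top $L_\a$, and the \emph{standard module} $V_\a$, the
quotient of $P_\a$ by the submodule generated by the $e_\a x_i$ with $i\in b$. We
need two more facts.
\begin{enumerate}
\item[(F4)] $\dim e_\a Ae_\b=\#\{\d\in\PC\mid\a,\b\preceq\d\}$
\cite[proof of Theorem 7.9]{KM}.
\item[(F5)] The center of $A$ is generated by the $u_i$
\cite[Theorems 5.12 and 6.1]{KM}.
\end{enumerate}

\subsection{Reduction to the cube}

Fix a sign vector $\g$. A $\ZM^E$-graded $k[x]$-module becomes a left $D$-module
if we let $e_\b$ project onto the degrees $m$ with $\g^m=\b$. We call this
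\emph{folding at $\g$}. It is exact, and it takes the free module generated in
degree $m$ to $De_{\g^m}$. We can fold to right modules in the same way.

\begin{prop}\label{prop-reduce}
Let $K$ be an exact functor from left $\ov D$-modules to bounded complexes of
vector spaces, such that $K(\ov De_\d)$ is acyclic for all $\d\notin\BC$. Then
$K(\ov De_\g)\to K(A_\ext e_\g)$ is a quasi-isomorphism for every sign vector
$\g$.
\end{prop}

\begin{proof}
If $\g\notin\BC$, both complexes are acyclic. Let $\g\in\BC$ and consider the
minimal $\ZM^E$-graded free resolution of $k[\D^\vee_\g]$ over $k[x]$. By
Hochster's formula \cite[Corollary 5.12]{MS}, its $j$-th term is generated in
squarefree degrees, and the number of generators in degree $I$ is
$\dim\wt H^{|I|-j-1}(\D^\vee_\g|_I;k)$. By Corollary~\ref{cor-key}(1) for
$\PB^\vee$, this number is zero if $j>0$ and $\g^I\in\BC$.

Folding at $\g$ therefore gives a finite resolution of $\wt A_\ext e_\g$ that
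begins with $De_\g$ and continues with sums of modules $De_\d$, $\d\notin\BC$. Its
terms and $\wt A_\ext e_\g$ are all free over $\Sym U^\perp$, so it stays exact
modulo $U^\perp$. Now apply $K$.
\end{proof}

\section{The module category of $A$}\label{sec-mod}

\subsection{A linear complex}

Fix $\a\in\FC$. Consider the face ring $k[\D_\a]$ in variables $y_i$ of degree
one, and let the standard basis vector $t_i\in k^E$ act by $y_i^2$. As above,
$k[\D_\a]$ is free over $\Sym U$. Let $W_\a$ be its graded dual. It has a basis of
symbols $[m]$, where $m\in\NM^E$ and $\supp m\in\D_\a$, and $y_i$ lowers $m_i$ by
one, giving zero if $m_i=0$. As a $k[t]$-module,
$W_\a=\bigoplus_{\b\in\FC}W_{\a\b}$, where $W_{\a\b}$ is spanned by the $[m]$ with
$\a^m=\b$.

For a left $\ov D$-module $V$ we set
\[
\wt K_\a(V)=\bigoplus_{\b\in\FC}W_{\a\b}\otimes e_\b V,\qquad
\partial([m]\otimes v)=\sum_{i\in E}(-1)^{m_1+\dots+m_{i-1}}\,y_i[m]\otimes x_iv .
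\]
The operator $\partial$ commutes with the $t_i$ and the $u_i$. If
$\omega_1,\dots,\omega_d$ is a basis of $U$ with dual basis
$\omega_1^*,\dots,\omega_d^*$, then
\[
\partial^2=\sum_it_i\otimes u_i=\sum_j\omega_j\otimes\omega_j^* .
\]
Writing $W^U_{\a\b}$ for the subspace killed by $U$, we obtain a complex
\[
K_\a(V)=\bigoplus_{\b\in\FC}W^U_{\a\b}\otimes e_\b V,
\]
which is an exact functor of $V$. Here $[m]$ has homological and internal degree
$\sum m_i$. The dual of $W^U_\a$ is $k[\D_\a]/(U)$. Its Hilbert series is
$(1+q)^d$ times the $h$-polynomial of $\D_\a$, so $K_\a(V)$ lives in homological
degrees $0,\dots,2d$.

To compute homology we trade each $\omega_j$ for $\omega_j^*$. The mechanism is
the one behind the duality between central quadrics in Koszul dual algebras
(compare \cite{ST}).

\begin{lem}\label{lem-trade}
Let $\partial,a,b$ be commuting operators on a vector space with $\partial^2=ab$.
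If $a$ is surjective and $b$ is injective, then the natural map
$\ker a\to\operatorname{coker}b$ is an isomorphism on $\partial$-homology.
\end{lem}

\begin{proof}
Suppose $\partial v=bw$. Applying $\partial$ and cancelling $b$ gives
$av=\partial w$. Write $w=aw'$. Then $v-\partial w'$ is killed by $a$ and by
$\partial$, which proves surjectivity.

Suppose $av=\partial v=0$ and $v=\partial v'+bw$. Applying $\partial$ and
cancelling $b$ gives $av'=-\partial w$. Write $w=aw'$. Then $v'+\partial w'$ lies
in $\ker a$ and has boundary $v$, which proves injectivity.
\end{proof}

\begin{prop}\label{prop-K}
For $\a\in\FC$ and any sign vector $\g$,
\[
H_jK_\a(\ov De_\g)\cong\wt H_{j-1}(\D(\a,\g);k),
\]
placed in internal degree $d_{\a\g}$. If $\a\in\PC$, then
$K_\a(\ov De_\g)\to K_\a(A_\ext e_\g)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
For $1\le l\le d$, consider the subquotient
\[
\bigoplus_{\b}\ker(\omega_1,\dots,\omega_{l-1}\mid W_{\a\b})\otimes
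e_\b\ov De_\g/(\omega^*_{l+1},\dots,\omega^*_d)
\]
of $\wt K_\a(\ov De_\g)$. On it $\partial^2=\omega_l\otimes\omega_l^*$. Here
$\omega_l$ is surjective because $\omega_1,\dots,\omega_d$ is a regular sequence
on $k[\D_\a]$, and $\omega_l^*$ is injective. The kernel of $\omega_l$ at stage
$l$ is the cokernel of $\omega_{l+1}^*$ at stage $l+1$. So $d$ applications of
Lemma~\ref{lem-trade} show that the natural map
\[
K_\a(\ov De_\g)\longrightarrow\wt K_\a\bigl(De_\g/(u_1,\dots,u_n)\bigr)
\]
is a quasi-isomorphism. It preserves both degrees.

The target has basis $[m]\otimes x^Ie_\g$ with $I=S(\a^m,\g)$. The differential
preserves $w=m+I$, and $\a^w=\g$. For fixed $w$, the basis is indexed by the sets
$I\subset\supp w$ with $\supp(w-I)\in\D_\a$, and $\partial$ adds one element to
$I$ in all possible ways, with signs. If $w_i\ge2$ for some $i$, then adding $i$
is a bijection from the sets without $i$ to those with $i$. The summand is then
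the cone of an isomorphism, hence acyclic. The only remaining summand has
$w=S(\a,\g)$. There $m$ runs over the faces of $\D(\a,\g)$ and $\partial$ is the
simplicial boundary. This proves the first claim.

The second follows from the first, Corollary~\ref{cor-key}(2) and
Proposition~\ref{prop-reduce}.
\end{proof}

\begin{remark}
For $\g\in\FC$, the computation modulo $(u_1,\dots,u_n)$ recovers the Koszulity of
the taut path algebra $e_\FC De_\FC/(u_1,\dots,u_n)$, which is due to
Eberhardt--Mautner \cite[Theorem 6.5]{EM}.
\end{remark}

\subsection{$A$ is a Koszul algebra}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
Let $\a\in\PC$. Since $e_\b A_\ext=0$ for $\b\notin\BC$,
\[
K_\a(A_\ext e_\PC)=\bigoplus_{\b\in\PC}W^U_{\a\b}\otimes P_\b
\]
is a linear complex of projective right $A$-modules, of length at most $2d$. By
Proposition~\ref{prop-K} and Corollary~\ref{cor-key}(1), its homology is $L_\a$,
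in degree zero. So $A$ is Koszul of global dimension at most $2d$, and
Theorem~\ref{thm-KM}(1) identifies its Koszul dual.

Now write $\a=\mu(b)$ and let $K'(V)=\bigoplus_{I\subset b}[I]\otimes e_{\a^I}V$,
a subcomplex of $K_\a(V)$. Then $K'(\ov De_\g)$ is the Koszul complex over
$\Sym U^*$ of the sequence indexed by $i\in b$ whose $i$-th entry is $u_i$ if
$\a(i)=\g(i)$, and $1$ otherwise. The $u_i$ with $i\in b$ form a basis of $U^*$.
So the homology is $k$, in degree zero, if $\g$ agrees with $\a$ on $b$, and it is
zero otherwise. By (F2), Proposition~\ref{prop-reduce} applies to $K'$. Hence
$K'(A_\ext e_\PC)$ is a linear projective resolution of its zeroth homology, which
is $V_\a$.
\end{proof}

\subsection{$A$ is quasi-hereditary only when $\PB$ is Euclidean}

\begin{proof}[Proof of Theorem~\ref{thm-main}(2)]
One direction is Theorem~\ref{thm-KM}(2). Suppose $A$ is quasi-hereditary for some
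order. Then it has a heredity chain \cite{DR}: there is an enumeration
$\a_1,\a_2,\dots$ of $\PC$ such that, for
$A^{(j)}=A/(e_{\a_1},\dots,e_{\a_{j-1}})$ and $e=e_{\a_j}$, we have $eA^{(j)}e=k$
and the multiplication $A^{(j)}e\otimes_keA^{(j)}\to A^{(j)}$ is injective. We
claim that
\[
\dim e_\a A^{(j)}e_\b=\#\{l\ge j\mid\a,\b\preceq\a_l\}.
\]
For $j=1$ this is (F4). Assume it for $j$. Taking $\a=\b=\a_j$ shows that
$\a_j\not\preceq\a_l$ for $l>j$. So $e_\a A^{(j)}e$ and $eA^{(j)}e_\a$ have
dimension one if $\a\preceq\a_j$, and are zero otherwise. Dividing by
$A^{(j)}eA^{(j)}$ thus removes exactly the term $l=j$, which proves the claim for
$j+1$.

Along the way we saw that $\a_j\preceq\a_l$ forces $l\le j$. By (F3), $\PB$ is
Euclidean.
\end{proof}

\section{Derived Morita equivalence}\label{sec-derived}

We use the bimodule of \cite[Section 6]{BLPW} and \cite[Section 8]{KM}, and their
reduction by Koszul duality. Their proofs that the bimodule gives an equivalence
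rely on standard filtrations. We work instead over the algebra
$C=e_\FC\ov De_\FC$, of which $A$ is a quotient.

\subsection{Comparing $A$ with $C$}

\begin{lem}\label{lem-C}
The right $C$-module $A$ has a finite resolution by finitely generated
projectives, and multiplication gives an isomorphism
$A\Lo_Ce_\FC\ov D\cong e_\PC A_\ext$.
\end{lem}

\begin{proof}
Let $\a\in\PC$. By Proposition~\ref{prop-K} and Corollary~\ref{cor-key}(1),
$K_\a(\ov De_\FC)$ is such a resolution of $L_\a$ over $C$. Since $A$ has finite
length, the first claim follows. Moreover $K_\a(V)$ computes $L_\a\Lo_Ce_\FC V$.
So Proposition~\ref{prop-K} and induction on length show that
\[
A\Lo_Ce_\FC\ov D\longrightarrow A\Lo_Ce_\PC A_\ext
\]
is an isomorphism. Multiplying by $e_\FC$ on the right gives $A\cong A\Lo_CA$.
Hence $A\Lo_CV\cong V$ for every left $A$-module $V$, and we take
$V=e_\PC A_\ext$.
\end{proof}

\subsection{Changing the affine space}\label{subsec-N}

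Let $\PB_1,\PB_2$ be programs over $\MC$ with the same set $\BC$, and hence the
same algebra $A_\ext$. We use subscripts for the objects attached to them, and
define bimodules
\[
\widehat N=e_{\FC_1}\ov De_{\FC_2},\qquad N=e_{\PC_1}A_\ext e_{\PC_2}.
\]

\begin{lem}\label{lem-Nhat}
The natural map $C_1\to\RHom_{C_2}(\widehat N,\widehat N)$ is an isomorphism.
\end{lem}

\begin{proof}
Fix $\a,\b\in\FC_1$. We resolve $e_\a\widehat N$ by a cellular complex in the
sense of Bayer--Sturmfels \cite{BS}. Label the cell $Y\in\AC_2$ of the cube
complex $X_2$ by $I_Y=\{i\mid Y(i)\ne\a(i)\}$. Let $P$ be the complex of free
$k[x]$-modules with one generator of multidegree $I_Y$ for each cell $Y$, and with
the cellular differential $Y\mapsto\sum\pm x^{I_Y\backslash I_{Y'}}Y'$. Augment it
to $k[x]$ by sending a vertex $Y$ to $x^{I_Y}$.

In degree $m\in\NM^E$ we get the augmented chain complex of
$X_2(\a|_{E\backslash\supp m})$. By Lemma~\ref{lem-contr} it is exact whenever
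$\a^m\in\FC_2$. Fold at $\a$ to right $D$-modules. Then
$Pe_{\FC_2}\to e_\a De_{\FC_2}\to0$ is a bounded exact complex of free
$k[u]$-modules, so it stays exact modulo $U^\perp$. Each $\a^{I_Y}$ is a vertex of
the cell $Y$ and so lies in $\FC_2$. We have thus obtained a projective resolution
of $e_\a\widehat N$ over $C_2$, and $\RHom_{C_2}(e_\a\widehat N,e_\b\widehat N)$
is the reduction of $\Hom_D(P,e_\b D)$ modulo $U^\perp$. By freeness again, it
suffices to show that
\begin{equation}\label{eq-dual}
0\to e_\b De_\a\to\Hom_D(P,e_\b D)
\end{equation}
is exact.

This complex is the sum of the degree $m$ parts of
$0\to k[x]\to\Hom_{k[x]}(P,k[x])$ over all $m\in\ZM^E$ with $\a^m=\b$. The cell
$Y$ contributes in degree $m$ if and only if $m+I_Y\in\NM^E$. If $m\in\NM^E$, we
get the augmented cochain complex of $X_2$, which is exact. If some $m_i\le-2$, we
get zero. Otherwise $R=\{i\mid m_i=-1\}$ is a nonempty subset of $S(\a,\b)$, and
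we get the cochain complex of the pair
$\bigl(X_2,\bigcup_{i\in R}X_2(\a|_{\{i\}})\bigr)$.

Eliminating $g_1$ between the covectors $(\a,+)$ and $(-\b,-)$ of $\NC_1$ gives
$Z\in\LC$ that agrees with $\a$ on $S(\a,\b)$. The two programs have the same set
$\LC$. So Lemma~\ref{lem-pair} applies to $\PB_2$, with $R_0=\varnothing$ and
$\g=\a$, and shows that the pair has no cohomology. Thus \eqref{eq-dual} is exact.
\end{proof}

\begin{prop}\label{prop-equiv}
The natural map $A_1\to\RHom_{A_2}(N,N)$ is an isomorphism, and $-\Lo_{A_1}N$ is
an equivalence of bounded derived categories, both graded and ungraded.
\end{prop}

\begin{proof}
Lemma~\ref{lem-C} and its image under the anti-involution give
\[
A_1\Lo_{C_1}\widehat N\cong N\cong\widehat N\Lo_{C_2}A_2 .
\]
By Lemma~\ref{lem-Nhat}, the unit
$V\to\RHom_{C_2}(\widehat N,V\Lo_{C_1}\widehat N)$ is an isomorphism for every
perfect complex $V$ of $C_1$-modules. By Lemma~\ref{lem-C} this includes $V=A_1$.
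Therefore
\[
A_1\cong\RHom_{C_2}(\widehat N,N)\cong\RHom_{A_2}(\widehat N\Lo_{C_2}A_2,N)
\cong\RHom_{A_2}(N,N),
\]
and the composite is given by left multiplication.

By symmetry, $A_2\cong\RHom_{A_1^{\mathrm{op}}}(N,N)$. Computing the right side
with a finite projective resolution of the left $A_1$-module $N$, which exists by
Theorem~\ref{thm-main}, shows that $A_2$ lies in the thick subcategory generated
by the right module $N$. So $N$ is a tilting module over $A_2$ with endomorphism
algebra $A_1$, and $-\Lo_{A_1}N$ is an equivalence. The graded statement follows
because the unit and counit are isomorphisms after forgetting the grading.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-derived}]
Let $\PB_1,\PB_2$ now be arbitrary programs over $\MC$. As noted in \cite{KM},
there is a program $\PB_3$ with $\wt\MC_3/g=\wt\MC_1/g$ and
$\wt\MC_3\backslash f=\wt\MC_2\backslash f$. To construct it, extend $\NC_2$ by
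$f$ as follows. A cocircuit $Y$ receives the sign $Y(g)$ if this is nonzero.
Otherwise $Y$ is a cocircuit of $\MC$, and it receives its sign in $\wt\MC_1/g$.
By Las Vergnas' criterion \cite[Theorem 7.1.8]{OM}, it is enough to see that this
defines an extension of each contraction of rank two. If $g$ is a loop there, this
holds because $\wt\MC_1/g$ extends $\MC$. If not, the rule places $f$ at or next
to $g$. Genericity depends only on the two minors, so $\PB_3$ is generic.

We have $\BC_3=\BC_1$ and $\FC_3=\FC_2$. So Proposition~\ref{prop-equiv} applies
to the pair $\PB_1,\PB_3$ and to the pair $\PB_3^\vee,\PB_2^\vee$. A
finite-dimensional Koszul algebra with finite-dimensional dual has the same
bounded graded derived category as its dual, by an equivalence that turns
$\langle1\rangle$ into $[-1]\langle-1\rangle$
\cite[Theorems 2.12.5 and 2.12.6]{BGS}. By Theorem~\ref{thm-main} this applies to
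$\PB_3$ and $\PB_2$. We obtain equivalences of graded derived categories along the
chain
\[
A(\PB_1,U),\quad A(\PB_3,U),\quad A(\PB_3^\vee,U^\perp),\quad
A(\PB_2^\vee,U^\perp),\quad A(\PB_2,U).
\]
Koszul duality is used once in each direction, so the composite commutes with
$\langle1\rangle$. Let $T$ be the image of $A_1$. The shifts $T\langle j\rangle$
generate, and $\bigoplus_j\Hom(T,T\langle j\rangle[i])$ is the algebra $A_1$ for
$i=0$ and is zero otherwise. After forgetting the grading, $T$ is a tilting
complex with endomorphism algebra $A_1$. Rickard's theorem \cite{Ric} now gives
the ungraded equivalence.
\end{proof}

\section{Dependence on the orientation}\label{sec-orient}

We conclude by proving Theorem~\ref{thm-counter}. By Theorem~\ref{thm-derived} we
may choose the programs, and we take them to be linear. So $\MC$ is realized by
linear forms $\ell_i$ on $\RM^d$, the set $\FC$ consists of the chambers of a
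simple arrangement $\{\ell_i+\eta_i=0\}$, and the objective is a generic linear
form $\xi$. A sign vector $\a$ is unbounded if some $p\in\RM^d$ has $\xi(p)>0$ and
$\a(i)\ell_i(p)\ge0$ for all $i$. We regard chambers as closed polyhedra, and say
\emph{compact} for bounded in the usual sense.

\subsection{The Serre matrix}

Let $H=H(q)$ be the symmetric matrix $(\grdim e_\a Ae_\b)_{\a,\b\in\PC}$. On
matrices, a bar denotes the substitution $q\mapsto q^{-1}$. The finite resolutions
of the $L_\a$ show that $H^{-1}$ has polynomial entries, so $\det H=\det H(0)=1$.
We study
\[
\SB=q^{2(n-d)}H^{-1}\ov H,
\]
which, up to normalization, describes the Serre functor on the graded Grothendieck
group.

For a sign vector $\a$, let $\a^\infty$ be the largest $Z\in\LC$ with $Z\le\a$,
and put $F_\a=z(\a^\infty)$. For a chamber, $\a^\infty$ is its recession cone.

\begin{prop}\label{prop-Serre}
Let $\a,\b\in\PC$.
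\begin{enumerate}
\item $\SB_{\a\a}=q^{2|F_\a|}$. If $\a\ne\b$, then $\SB_{\a\b}=0$ unless
$\b^\infty<\a^\infty$.
\item If $\b^\infty$ is a facet of $\a^\infty$, then
\[
\SB_{\a\b}=\begin{cases}q^{2|F_\a|+d_{\a\b}}-q^{2|F_\b|-d_{\a\b}}&
\text{if $\a=\b$ on $F_\a$,}\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
We apply Section~\ref{subsec-N} to $\PB_1=\PB$ and the program $\PB_2$ with $\eta$
replaced by $-\eta$, so that $\FC_2=-\FC_1$. Let $H_N=(\grdim e_\a Ne_\g)$, and
put $\Theta=H_1^{-1}H_N$ and $\Theta'=H_2^{-1}H_N^T$.

We first show that $\SB=\Theta\Theta'$. The dual programs have the same
arrangement and opposite generic objectives. So for $\a\in\PC_1$ and $\g\in\PC_2$,
the common face of the dual chambers $\a$ and $\g$ is either empty or a compact
simple polytope of dimension $n-d-d_{\a\g}$. By \eqref{eq-SR}, $(H_N)_{\a\g}$ is
accordingly zero or $q^{d_{\a\g}}h(q^2)$, where $h$ is the $h$-polynomial of this
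polytope. The Dehn--Sommerville relations give $H_N=q^{2(n-d)}\ov{H_N}$. The
classes of the $e_\a N$ in the basis of projectives are the rows of $H_NH_2^{-1}$,
so Proposition~\ref{prop-equiv} gives $H_1=\ov{H_NH_2^{-1}}\,H_N^T$. Hence
$q^{2(n-d)}\ov{H_1}=H_NH_2^{-1}H_N^T$, as required.

Next we compute $\Theta$. Taking Euler characteristics in
Proposition~\ref{prop-K}, for $\g\in\PC_1$ and for $\g\in\PC_2$, gives
\[
\Theta_{\a\g}=q^{d_{\a\g}}\chi(\a,\g),\qquad
\chi(\a,\g):=\sum_{I\in\D(\a,\g)}(-1)^{|I|}.
\]
By Corollary~\ref{cor-key} with $Z=\g^\infty$, this vanishes unless
$\g^\infty\le\a^\infty$. As $S(\a,-\g)$ is the complement of $S(\a,\g)$,
inclusion--exclusion gives
\[
\chi(\a,\g)=\sum_{J\in\D(\a,-\g)}(-1)^{|J|}\sum_{J\subset I\in\D_\a}(-1)^{|I|}.
\]
For a pointed polyhedron in $\RM^d$, the sum of $(-1)^{\operatorname{codim}}$ over
its nonempty faces is $(-1)^d$ if it is compact, and $0$ otherwise. So this sum is
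unchanged on passing to the recession cone. The inner sum above therefore equals
$\sum(-1)^{\rk z(Z)}$, taken over $Z\in\LC$ with $Z\le\a$ and $J\subset z(Z)$.
Exchanging the sums, and using \eqref{eq-comp} and Corollary~\ref{cor-key}(1), we
find
\begin{equation}\label{eq-chi}
\chi(\a,\g)=\sum_{Z\le\a}(-1)^{\rk z(Z)}\chi\bigl(\a,Z\circ(-\g)\bigr)
=\sum_{Z\circ(-\g)=\a}(-1)^{\rk z(Z)} .
\end{equation}

Put $\a'=\a^\infty\circ(-\a)$. If $Z\in\LC$ and $Z\le\a'$, then
$\a^\infty\circ(-Z)\le\a$, so $Z$ vanishes on $F_\a$. Thus
$(\a')^\infty=\a^\infty$, and $\a\mapsto\a'$ is an involution exchanging $\PC_1$
and $\PC_2$.

Suppose $\g^\infty$ is equal to $\a^\infty$ or is a facet of it. Each $Z$ in the
last sum of \eqref{eq-chi} satisfies $\g^\infty\le Z\le\a^\infty$. If
$Z=\g^\infty$, then $\a=\g'$ and so $\g^\infty=\a^\infty$. Hence only
$Z=\a^\infty$ can occur, and
\[
\Theta_{\a\g}=\begin{cases}(-1)^{\rk F_\a}q^{d_{\a\g}}&
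\text{if $\g=-\a$ on $F_\a$,}\\0&\text{otherwise.}\end{cases}
\]
When $\g^\infty=\a^\infty$, the condition says that $\g=\a'$, and then
$d_{\a\g}=|F_\a|$. The same formulas hold for $\Theta'$, and (1) follows.

In the situation of (2) we get
$\SB_{\a\b}=\Theta_{\a\a'}\Theta'_{\a'\b}+\Theta_{\a\b'}\Theta'_{\b'\b}$. Both
terms vanish unless $\a=\b$ on $F_\a$. In that case $d_{\a'\b}=|F_\a|+d_{\a\b}$,
$d_{\a\b'}=|F_\b|-d_{\a\b}$ and $\rk F_\b=\rk F_\a+1$, which gives (2).
\end{proof}

\subsection{Two orientations of one matroid}\label{subsec-ex}

The following is the configuration of \cite[Section 2.2]{GV}, with parameters
chosen so that its properties are easy to verify. Fix a transcendental real number
$\lambda>1$. For $\e=\pm1$, consider the ten triples $w$ given by $(1,1,1)$ and
the cyclic rotations of
\[
(1,\lambda^2,\lambda^{-2}),\qquad(\lambda^2,\lambda^{-1},\lambda^{-1}),\qquad
(\lambda^{-2},\e\lambda,\e\lambda).
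\]
Each has $w_1w_2w_3=1$. In each position, each of the five values
$1,\lambda^2,\lambda^{-2},\lambda^{-1},\e\lambda$ occurs exactly twice. Let
$p_1,p_2,p_3$ be the coordinates on $\RM^3$, and let $\ell_w=\sum c_jp_j$ be the
form with $c_1=1$ and $(c_2/c_3,c_3/c_1,c_1/c_2)=w$. Let $\MC_\e$ be the oriented
matroid of the ten forms $\ell_w$ together with two copies of each $p_j$.

\begin{lem}\label{lem-matroid}
The forms $p_j,\ell_w,\ell_{w'}$ are dependent if and only if $w_j=w'_j$, and any
other three distinct forms are independent. In particular, $\MC_+$ and $\MC_-$
have the same underlying matroid $M$.
\end{lem}

\begin{proof}
Only triples of forms $\ell_w$ need an argument. If two of them have the same
$w_j$, their lines in $\RM P^2$ meet at a point of $\{p_j=0\}$. The third line
misses this point, because no value occurs three times. Otherwise, expand the
determinant as a sum of six signed powers of $\lambda$. An even and an odd
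permutation in $S_3$ differ by a transposition, so the ratio of their terms is
$-w_j/w'_j$ for some $j$ and two of the three triples. This does not have absolute
value one. So the determinant can vanish only if the three even terms cancel as a
Laurent polynomial in $\lambda$. That is impossible, since their coefficients have
odd sum.
\end{proof}

We define $\PB_\e$ as follows. Take $\xi$ generic with three negative
coefficients. Take $\eta$ generic, such that the six planes with linear parts
$p_j$ bound a box, four of the other planes bound a tetrahedron $\tau$ in the
interior of the box, and the remaining six planes miss $\tau$. Write
$A_\e,H_\e,\SB_\e$ for the resulting algebras and matrices.

\begin{prop}\label{prop-noconj}
The eigenvalues of $\SB_\e$ are $1,q^4,q^8,q^{32}$. For every integer $r\ge1$, the
matrices $\SB_+(q^r)$ and $\SB_-(q^r)$ are not conjugate over $\CM[q^{\pm1}]$.
\end{prop}

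\begin{proof}
Let $Z\in\LC$ and $F=z(Z)$. By \eqref{eq-comp}, restriction to $F$ identifies the
chambers $\a$ having $\a^\infty=Z$ with the compact chambers of the subarrangement
indexed by $F$, taken in $\RM^3/\bigcap_{i\in F}\ker\ell_i$. Such $\a$ lie in
$\PC$ exactly when $Z=0$ or the cone $Z$ meets the plane $\{\xi=-1\}$ in a
nonempty compact set. A nonempty independent flat has no compact chamber. By
Lemma~\ref{lem-matroid}, the flats $F_\a$ for $\a\in\PC$ are therefore
$\varnothing$, the three doubled lines $\{p_j=0\}$, the fifteen triple points on
these lines, their three pairwise intersections, and $E$. These have sizes
$0,2,4,4,16$. Proposition~\ref{prop-Serre}(1) now gives the eigenvalues.

Let $\SB_\e(q^r)$ act on row vectors over $\CM[q^{\pm1}]$, and let $G_j$ be the
span of the basis vectors $\a$ with $|F_\a|\ge j$. By
Proposition~\ref{prop-Serre}(1), $G_j$ is the kernel of
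$\prod_{l\ge j}(\SB_\e(q^r)-q^{2lr})$, where $l$ runs through $\{0,2,4,16\}$. So a
conjugation respects the $G_j$. Specialize $q$ so that $q^r=\sqrt{-1}$. The rank
of $\SB_\e(q^r)-1$ on the specialization of $G_2/G_{16}$ is then a conjugacy
invariant. As $q^{4r}=q^{8r}=1$, it is the rank of the block with rows $|F_\a|=2$
and columns $|F_\b|=4$.

In the plane $\{\xi=-1\}$, each of the three lines $\{p_j=0\}$ carries seven
intersection points. Let $\Gamma$ be the graph formed by these points and the
compact segments between them. It is connected, with $18$ vertices and $18$ edges.
Its unique cycle is the boundary of the triangle $\{p_1,p_2,p_3\ge0\}$.

The rows of our block are the edges of $\Gamma$. The columns are the pairs
$(v,c)$, where $v$ is a vertex of $\Gamma$ and $c$ is a compact chamber of the
planar subarrangement of four lines belonging to $v$. In this subarrangement a
doubled line through $v$ gives a strip, which is crossed by the two other lines.
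The strip contains at least one compact chamber, and each such chamber differs
from either end of the strip in exactly one sign. By
Proposition~\ref{prop-Serre}, the entry at an edge and $(v,c)$ is
$q^{5r}-q^{7r}=2\sqrt{-1}$ if the edge ends at $v$ and $c$ lies in the strip of
that edge, and it is zero otherwise. If $v$ lies on two doubled lines, the only
$c$ is the intersection of the two strips. So after deleting zero and repeated
columns, the block is $2\sqrt{-1}$ times the unsigned incidence matrix of
$\Gamma$. Its rank is $18$ if the cycle is odd, and $17$ if the cycle is even.

The line $\{\ell_w=0\}$ meets the side $\{p_j=0\}$ of the triangle exactly when
$w_j<0$. So the cycle has length $3$ for $\e=1$ and length $6$ for $\e=-1$.
\end{proof}

\subsection{Uniqueness of the grading}

To rule out ungraded equivalences, we show that the grading on $A_\e$ is
essentially unique. A \emph{square} in $\PC$ is a set
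$\{\a,\a^i,\a^{\{i,j\}},\a^j\}\subset\PC$ with $i\neq j$.

\begin{lem}\label{lem-potential}
For a generic linear program in $\RM^3$, let $c$ be an antisymmetric integer
function on ordered pairs of adjacent chambers in $\PC$, whose sum around each
square is zero. Then $c(\a,\b)=\phi(\a)-\phi(\b)$ for some $\phi\colon\PC\to\ZM$.
\end{lem}

\begin{proof}
The arrangement makes $S^3=\RM^3\cup\{\infty\}$ a cell complex. Let $\Omega$ be
the union of $\infty$ and the chambers in $\FC\backslash\BC$. We claim that
$H_1(\Omega;\ZM)=0$.

For a vertex $v$ of a chamber $\g\notin\BC$, choose an edge path $\pi(v,\g)$ from
$v$ to $\infty$ in the contractible space $\g\cup\{\infty\}$. We show by
descending induction on $\xi(v)$ that, modulo boundaries in $\Omega$, it does not
depend on $\g$. Let $\g,\d\notin\BC$ be distinct chambers at $v$, and choose
recession directions $p,p'$ for them on which $\xi$ is positive. Move from $p$
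towards $p'$ until some $\ell_i$ with $i\in S(\g,\d)$ first vanishes. The point
reached shows that $\g^i\notin\BC$. Since $\g^i$ is a chamber at $v$ closer to
$\d$, we may assume that $\g$ and $\d$ are adjacent. Their common wall contains an
edge at $v$ along which $\xi$ increases, for otherwise $v$ would maximize $\xi$ on
one of them. This edge ends at $\infty$ or at a higher common vertex, which
completes the induction. Writing $\pi(v)$ for the common class, with
$\pi(\infty)=0$, each edge $vv'$ of $\Omega$ is homologous to $\pi(v)-\pi(v')$.
The claim follows.

Extend $c$ by zero and view it as a cellular $2$-chain in $S^3$, the wall between
$\a$ and $\b$ being oriented as part of the boundary of $\a$. By the hypothesis on
squares, $\partial c$ is supported in $\Omega$. So $\partial c=\partial c'$ for a
$2$-chain $c'$ in $\Omega$, and $c-c'$ is the boundary of a $3$-chain $\phi$. Since
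$c'$ vanishes on walls between chambers in $\PC$, this $\phi$ is as required.
\end{proof}

\begin{prop}\label{prop-unique}
Suppose $k$ is algebraically closed and $A_\e$ has a second grading, by even
integers, in which the $e_\a$ have degree zero. Then its Hilbert matrix is
$\bigl(q^{\phi(\a)-\phi(\b)}H_\e(q^s)_{\a\b}\bigr)$ for some $s\in\ZM$ and
$\phi\colon\PC\to\ZM$.
\end{prop}

\begin{proof}
A grading is an action of $k^\times$, so it preserves the radical filtration. The
associated graded algebra of this filtration is $A_\e$ itself. Passing to it
preserves the Hilbert matrix, so we may assume that the two gradings are
compatible. We call the new degree the \emph{weight}. There is at most one arrow
from $\a$ to $\b$, so it is homogeneous, say of weight $w(\a,\b)$.

By \eqref{eq-SR}, the degree two part of $e_\a A_\e e_\a$ is
\begin{equation}\label{eq-two}
U^*/\operatorname{Span}\{u_j\mid\a^j\notin\BC\}.
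\end{equation}
Each $\tau^j$ agrees with $\tau$ on the walls of the tetrahedron or on the walls
of the box, and so is bounded. Thus for $\a=\tau$ the space \eqref{eq-two} is
$U^*$. For the four walls $i$ of $\tau$, the elements $e_\tau u_i$ are products of
arrows, hence homogeneous, and any three of them form a basis. So they all have
the same weight, say $2s$. By (F5), multiplication by $e_\tau$ is injective on the
degree two part of the center, and it preserves weights. So every $u_i$ has weight
$2s$.

Let $\a,\a^i\in\PC$. The vertex maximizing $\xi$ on their common wall is the
optimum of one of them, say $\a=\mu(b)$ with $i\in b$. By (F2), the indices $j$ in
\eqref{eq-two} all lie in $b\backslash\{i\}$. Hence $e_\a u_i\ne0$, and so
$w(\a,\a^i)+w(\a^i,\a)=2s$. Thus $c=w-s$ is antisymmetric. The two paths across a
square both equal $e_\a x_ix_j$, which is nonzero by \eqref{eq-SR}. So $c$ sums to
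zero around each square. Since the arrows generate $A_\e$ over the idempotents,
Lemma~\ref{lem-potential} finishes the proof.
\end{proof}

That gradings can be transported along derived equivalences is due to Rouquier
\cite{Rou}; see also \cite{HS}. We include a proof of the weak form that we need.

\begin{lem}\label{lem-gradable}
Let $k$ be algebraically closed, and let $T$ be a bounded complex of finitely
generated projective $A$-modules with $\Hom(T,T[1])=0$ in the homotopy category.
After multiplying the grading of $A$ by a positive integer, $T$ can be made into a
complex of graded modules.
\end{lem}

\begin{proof}
Let $G$ be the algebraic group of pairs $(\psi,z)$, where $z\in k^\times$ and
$\psi$ is a collection of linear automorphisms of the terms of $T$ with
$\psi(va)=z^{\deg a}\psi(v)a$ for homogeneous $a\in A$. Projective modules can be
graded, so $G\to k^\times$ is onto. Let $G_0$ be the kernel.

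The group $G$ acts by conjugation on the scheme of $A$-linear differentials on the
terms of $T$. The tangent space at the given differential consists of the chain
maps $T\to T[1]$, and the Lie algebra of $G_0$ maps onto the null-homotopic ones.
By hypothesis these spaces coincide, so the orbits under $G_0$ and $G$ have the
same dimension. The stabilizer in $G$ therefore maps onto $k^\times$, and so does
a maximal torus of it. Choose a cocharacter of this torus lifting $z\mapsto z^r$
for some $r>0$. Its weight spaces give the grading.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
By Theorem~\ref{thm-derived} it suffices to treat the programs of
Section~\ref{subsec-ex}. Suppose $A_+$ and $A_-$ are derived Morita equivalent. By
\cite{Ric} there is a tilting complex $T=\bigoplus_{\a\in\PC_-}T_\a$ over $A_+$
with endomorphism algebra $A_-$, where $T_\a$ corresponds to $e_\a$. We may extend
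scalars and assume that $k$ is algebraically closed.

By Lemma~\ref{lem-gradable}, we can grade all the $T_\a$ after multiplying the
grading of $A_+$ by some $r>0$. Doubling, we may assume that all degrees are even.
This gives a second grading on $A_-$. By Proposition~\ref{prop-unique}, after
shifting the $T_\a$ its Hilbert matrix is $H_-(q^s)$ for some $s$.

Let $Q$ be the square matrix over $\ZM[q^{\pm1}]$ whose rows express the classes
of the $T_\a$ in terms of projectives. Since $\Hom(T,T[i])=0$ for $i\ne0$, taking
Euler characteristics gives
\[
H_-(q^s)=Q\,H_+(q^r)\,\ov Q^{\,T}.
\]
Both Hilbert matrices have determinant one, so $Q$ is invertible. Both are
symmetric, so the same identity holds for $\ov{H_-}$ and $\ov{H_+}$. It follows
that $\ov Q^{\,T}$ conjugates $q^{-26r}\SB_+(q^r)$ to $q^{-26s}\SB_-(q^s)$.
Comparing eigenvalues gives
\[
\{-26r,-22r,-18r,6r\}=\{-26s,-22s,-18s,6s\},
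\]
so $s=r$. This contradicts Proposition~\ref{prop-noconj}.
\end{proof}

\end{document}
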